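\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\cK}{\mathcal K}
\newcommand{\dom}{\mathcal D}
\newcommand{\ran}{\mathcal R}
\newcommand{\lm}{\lambda}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\newcommand{\I}{\mathrm i}
\newcommand{\rd}{\mathrm d}
\newcommand{\ssup}{\sigma_{\sup}}
\newcommand{\sinf}{\sigma_{\inf}}
\newcommand{\sapp}{\sigma_{\rm app}}
\newcommand{\sw}{\sigma_{\rm w}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\inte}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
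\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stability and spectral exactness]{Stability and spectral exactness of sequences of linear operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A10, 47A55, 47A58}
\keywords{spectral exactness, spectral pollution, generalized resolvent convergence, generic perturbations}

\begin{abstract}
We study approximations of closed operators in Banach spaces that converge in generalized strong resolvent sense, without compactness assumptions. We attach a closed set $\Sigma$ to the approximation. After a generic compact perturbation, the spurious points are exactly the points of $\Sigma$ outside the spectrum, and every spectral point outside the interior of $\Sigma$ is approximated. For operators with nowhere dense spectrum, stability is therefore equivalent to spectral exactness of generic perturbations, and perturbations of rank one suffice. For operators with compact resolvent, the discrete compactness in a theorem of B\"ogli is replaced by a weaker condition which is also necessary. Under a sharp logarithmic condition, real essential spectrum is approximated without any perturbation.
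\end{abstract}

\maketitle

\section{Introduction}

The spectrum of a closed operator $T$ is commonly computed from simpler operators $T_n$, such as matrices or differential operators on bounded domains. This can fail in two ways. Points of $\sigma(T_n)$ may accumulate outside $\sigma(T)$, which is called \emph{spectral pollution}. Points of $\sigma(T)$ may stay away from $\sigma(T_n)$, which is a failure of \emph{spectral inclusion}. If neither happens, the approximation is \emph{spectrally exact}.

B\"ogli \cite[Theorem~2.6]{Bo17} proved that an approximation converging in generalized strong resolvent (gsr) sense is spectrally exact, with algebraic multiplicities, if all resolvents are compact and those of $(T_n)$ form a discretely compact sequence. For Hilbert space operators whose adjoints converge as well, she showed in \cite{Bo18} that pollution is confined to the limiting essential spectra of $(T_n)$ and $(T_n^*)$, and that isolated spectral points outside these sets are approximated; see also \cite{BBL}. These results do not say whether their conditions are necessary, whether pollution does occur in the excluded set, or whether non-isolated spectral points are approximated.

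We answer these questions by keeping the approximation scheme fixed and perturbing the problem by a typical compact operator, in the sense of Baire category. The results hold
1) in arbitrary Banach spaces;
2) without compactness of resolvents;
3) without convergence of adjoints.
They are expressed through a closed set $\Sigma$, the limiting Weyl spectrum, which consists of the points where no compact perturbation makes the approximation stable.

The first main theorem (Theorem~\ref{thm.generic}) says that, generically, pollution fills all of $\Sigma$ outside the spectrum, while spectral inclusion holds everywhere outside the interior of $\Sigma$. The second (Theorem~\ref{thm.main}) is an equivalence theorem. If $\sigma(T)$ has empty interior, then the approximation is stable on $\rho(T)$ and preserves multiplicities if and only if its generic perturbations of rank one are spectrally exact with multiplicities. For $T$ with compact resolvent, the conclusion of \cite[Theorem~2.6]{Bo17} turns out to be equivalent to a quasinilpotence condition, and also to the absence of pollution for a non-meagre set of compact perturbations (Corollary~\ref{cor.compact}). The third (Theorem~\ref{thm.loglog}) gives spectral inclusion at real essential spectrum for the unperturbed sequence. Examples show that the restrictions in the last two theorems cannot be dropped. We do not determine which points in the interior of $\Sigma$ are approximated along the full sequence; Example~\ref{ex.shift} shows that this is not decided by $T$ and $\Sigma$.

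The theory outside $\Sigma$ (Theorem~\ref{thm.local} and Proposition~\ref{prop.regular}) is in substance the classical theory of regular convergence and strong stability, due to Stummel, Grigorieff, Vainikko and Chatelin \cite{St,Gr,Va,Ch}, with ideas of Anselone and Palmer \cite{AP}. We include proofs in the form needed here. Proposition~\ref{prop.radius} is a version for sequences of Nussbaum's formula \cite{Nu}; compare \cite{Va,Wo}.

To our knowledge, the generic results and the resulting converses are new. It is standard that a large resolvent norm produces an eigenvalue after a small perturbation of rank one \cite{TE}. It is also known that a given unstable point becomes a limit of eigenvalues under suitable perturbations which depend on $n$ and tend to zero \cite[Theorem~3.19]{HRS}. Here one perturbation, independent of $n$, serves all points. In \cite{BMT}, pollution in the essential numerical range is produced by changing the Galerkin subspaces, which we keep fixed. Baire arguments for rank one perturbations of a single operator appear in \cite{Br}.

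Spectral inclusion at essential spectrum was studied by Pokrzywa \cite{Po} for compressions of bounded operators with compact imaginary part. Colbrook and Marletta \cite{CM} recently proved it for domain truncations of Schr\"odinger operators with dissipative $L^p$ barriers, using Schatten class estimates. Corollary~\ref{cor.matsaev} contains their theorem and reaches the Matsaev class. The role of this class, and the use of Levinson's theorem in this context, go back to Matsaev and Lyubich \cite{GK,RR}; we claim no novelty for this threshold in the case of compressions of bounded Hilbert space operators.

Section~\ref{sec.main} contains the results on generic perturbations and their proofs. Section~\ref{sec.loglog} treats spectral inclusion without perturbation. Examples and applications are collected in Section~\ref{sec.appl}.

We use the following notation. We write $L(E)$ and $C(E)$ for the bounded and the closed operators in $E$, and $B_r(\lm)$ for an open disc. The domain, range, spectrum, approximate point spectrum and resolvent set of $T$ are $\dom(T)$, $\ran(T)$, $\sigma(T)$, $\sapp(T)$ and $\rho(T)$. The \emph{Weyl spectrum} $\sw(T)$ is the set of $z$ for which $T-z$ is not Fredholm of index $0$. It is the intersection of the spectra of all compact perturbations of $T$. A \emph{discrete eigenvalue} is an isolated spectral point whose Riesz projection has finite rank. The operator $x\mapsto\phi(x)u$ is denoted by $u\otimes\phi$, and $s_k(\cdot)$ are the singular values. We use two facts from \cite[Sections~IV.3,~IV.5]{Ka} without comment. Discrete eigenvalues persist under small bounded perturbations. In a connected open set that avoids $\sw(T)$ and meets $\rho(T)$, the spectrum consists of discrete eigenvalues.

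\section{Stability and convergence of spectra}\label{sec.main}

Let $E_0$ be a complex Banach space with closed unit ball $\B$. Let $P$ and $P_n$ be bounded projections onto subspaces $E$ and $E_n$, with $P_n\to P$ strongly. Throughout, $T\in C(E)$ and $T_n\in C(E_n)$, and \emph{we assume gsr-convergence}. After omitting finitely many $n$, this means that some $\lm_0\in\rho(T)\cap\bigcap_n\rho(T_n)$ satisfies
\[
A_n:=(T_n-\lm_0)^{-1}P_n\longrightarrow A:=(T-\lm_0)^{-1}P\quad\text{strongly}.
\]

\subsection{Main results}

Let $\cK$ be the Banach space of compact operators in $E_0$. For $K\in\cK$ put
\begin{align*}
T^K&:=T+PK|_E,& R^K(z)&:=(T^K-z)^{-1}P,\\
T_n^K&:=T_n+P_nK|_{E_n},& R_n^K(z)&:=(T_n^K-z)^{-1}P_n .
\end{align*}
The superscript is omitted if $K=0$. A statement holds for \emph{generic} $K\in\cK$ if it fails only on a meagre subset of $\cK$. It holds for \emph{generic $K$ of rank one} if it holds for $K=u\otimes\phi$ with $(u,\phi)$ outside a meagre subset of $E_0\times E_0^*$. By Baire's theorem, such $K$ exist with arbitrarily small norm.

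\begin{definition}
Let
\begin{align*}
\ssup(K)&:=\{z:\ \textstyle\liminf_n\dist(z,\sigma(T_n^K))=0\},\\
\sinf(K)&:=\{z:\ \textstyle\lim_n\dist(z,\sigma(T_n^K))=0\}.
\end{align*}
Both sets are closed. The \emph{pollution set} is $\ssup(K)\setminus\sigma(T^K)$. The sequence $(T_n^K)$ is \emph{spectrally inclusive} if $\sigma(T^K)\subset\sinf(K)$, and \emph{spectrally exact} if, in addition, the pollution set is empty. It \emph{preserves multiplicities} if, for each discrete eigenvalue $\lm$ of $T^K$ and each small $\eps>0$, the Riesz projections of $T_n^K$ and $T^K$ for the circle $\partial B_\eps(\lm)$ exist and have equal rank for large $n$.
\end{definition}

\begin{definition}
The \emph{region of boundedness} $\Delta_b(K)$ is the set of $z$ such that $z\in\rho(T_n^K)$ for large $n$ and $\limsup_n\|R_n^K(z)\|<\infty$. We put
\[
\Delta(K):=\Delta_b(K)\cap\rho(T^K),\qquad \Sigma:=\C\setminus\bigcup_{K\in\cK}\Delta(K),
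\]
and call $\Sigma$ the \emph{limiting Weyl spectrum}.
\end{definition}

The set $\Sigma$ is closed and contains $\sw(T)$. Proposition~\ref{prop.regular} describes it without reference to perturbations. We begin with what holds for every $K$.

\begin{theorem}\label{thm.local}
Let $K\in\cK$.
\begin{enumerate}[label=\rm\roman*)]
\item We have $\Delta(K)=\rho(T^K)\setminus\Sigma$, and the pollution set is contained in $\Sigma$.
\item Let $\lm\notin\sw(T)$ and $\{z:0<|z-\lm|\le\eps\}\subset\Delta(K)$. Let $\Pi$, $\Pi_n$ be the Riesz projections of $T^K$, $T_n^K$ for $\partial B_\eps(\lm)$, composed with $P$, $P_n$. Then $\lm\notin\Sigma$ if and only if $\rank\Pi_n=\rank\Pi$ for large $n$. In this case
\[
\|(\Pi_n-\Pi)\Pi_n\|+\|(\Pi_n-\Pi)\Pi\|\to0 .
\]
In particular, each discrete eigenvalue of $T^K$ outside $\Sigma$ is approximated together with its multiplicity and its algebraic eigenspace.
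\item If $\lm\in\sigma(T^K)$ and $\{\lm\}$ is a component of $\Sigma\cup\sigma(T^K)$, then $\lm\in\sinf(K)$.
\end{enumerate}
\end{theorem}

For generic $K$, the enclosure in i) is attained and spectral inclusion extends to non-isolated points.

\begin{theorem}\label{thm.generic}
For generic $K\in\cK$ the following hold:
\begin{enumerate}[label=\rm\roman*)]
\item $\ssup(K)=\C\setminus\Delta_b(K)\supset\sapp(T^K)$, and the pollution set equals $\Sigma\setminus\sigma(T^K)$;
\item $\sigma(T^K)\setminus\inte\Sigma\subset\sinf(K)$.
\end{enumerate}
For generic $K$ of rank one the following hold:
\begin{enumerate}[label=\rm\roman*),resume]
\item $\Sigma\cap\rho(T)\subset\ssup(K)$;
\item if $\Sigma\subset\sigma(T)$, then $\sigma(T^K)\cap\overline{\rho(T)}\subset\sinf(K)$.
\end{enumerate}
\end{theorem}

This leads to the equivalence theorem.

\begin{theorem}\label{thm.main}
The following are equivalent:
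\begin{enumerate}[label=\rm(\alph*)]
\item $\Sigma=\sw(T)$;
\item no pollution occurs for any $K\in\cK$;
\item no pollution occurs for a non-meagre set of $K\in\cK$.
\end{enumerate}
If $\sigma(T)$ has empty interior, they are also equivalent to each of the following:
\begin{enumerate}[label=\rm(\alph*),start=4]
\item $\Delta_b(0)=\rho(T)$, and $(T_n)$ preserves multiplicities;
\item for generic $K\in\cK$, $(T_n^K)$ is spectrally exact and preserves multiplicities;
\item the same holds for generic $K$ of rank one;
\item for a non-meagre set of pairs $(u,\phi)$, the sequence $(T_n^{u\otimes\phi})$ is free of pollution and preserves multiplicities.
\end{enumerate}
If $\sigma(T)$ is totally disconnected, they are also equivalent to:
\begin{enumerate}[label=\rm(\alph*),start=8]
\item $(T_n^K)$ is spectrally exact and preserves multiplicities for every $K\in\cK$ with $\rho(T^K)\ne\emptyset$.
\end{enumerate}
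\end{theorem}

To compare this with \cite{Bo17}, we measure how far the resolvents are from being discretely compact.

\begin{definition}
For a bounded sequence $(B_n)\subset L(E_0)$, let $\chi((B_n))$ be the infimum of all $\eps>0$ for which there is a finite set $F\subset E_0$ with $B_n\B\subset F+\eps\B$ for all large $n$. Put
\[
r_{\rm e}:=\inf_{k\in\N}\chi\big((A_n^k)_{n\in\N}\big)^{1/k}.
\]
\end{definition}

\begin{prop}\label{prop.radius}
We have $\dist(\lm_0,\Sigma)=1/r_{\rm e}$. In particular, $\Sigma=\emptyset$ if and only if $r_{\rm e}=0$.
\end{prop}

If $T$ has compact resolvent, then $\sw(T)=\emptyset$ and $\sigma(T)$ is discrete. Hence we obtain the following.

\begin{corollary}\label{cor.compact}
If $T$ has compact resolvent, then each of {\rm(a)--(h)} is equivalent to $r_{\rm e}=0$.
\end{corollary}

\begin{rem}
For such $T$, statement (d) is the conclusion of \cite[Theorem~2.6]{Bo17}; the convergence of resolvents and eigenspaces stated there follows from Lemma~\ref{lem.cons} and Theorem~\ref{thm.local}. That theorem assumes that the $T_n$ have compact resolvents and that $(A_n)$ is discretely compact. The latter implies $\chi((A_n))=0$, since otherwise one finds $n_1<n_2<\dots$ and $x_j\in\B$ such that the points $A_{n_j}x_j$ are uniformly separated. The condition $r_{\rm e}=0$ is strictly weaker (Example~\ref{ex.weaker}).
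\end{rem}

\subsection{Auxiliary results on compact perturbations}

The first lemma adapts \cite[Section~2.3]{Bo17} to the perturbed operators.

\begin{lemma}\label{lem.cons}
Let $K\in\cK$.
\begin{enumerate}[label=\rm\roman*)]
\item For $x\in\dom(T)$, the elements $x_n:=A_n(T-\lm_0)x\in\dom(T_n)$ satisfy $x_n\to x$ and $T_n^Kx_n\to T^Kx$. Hence, if $\lm\in\sapp(T^K)$, no subsequence of $(T_n^K-\lm)$ is uniformly bounded below.
\item The set $\Delta_b(K)$ is open and disjoint from $\ssup(K)$. On each compact subset of $\Delta(K)$, the operators $R_n^K(z)$ exist for large $n$, are uniformly bounded, and converge strongly to $R^K(z)$, uniformly in $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim i) follows from $(T_n-\lm_0)x_n=P_n(T-\lm_0)x$. In ii), the Neumann series gives everything except the convergence. Let $f\in E_0$ and $x:=R^K(z)f$, and take $x_n$ from i). Then
\[
R_n^K(z)f-x_n=R_n^K(z)\big(P_nf-(T_n^K-z)x_n\big)\to0 .
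\]
The convergence is uniform because the resolvents are equicontinuous in $z$.
\end{proof}

\begin{prop}\label{prop.regular}
We have $z\notin\Sigma$ if and only if the following hold:
\begin{enumerate}[label=\rm(R\arabic*)]
\item $T-z$, and $T_n-z$ for large $n$, are Fredholm of index $0$;
\item if $I\subset\N$ is infinite, $x_n\in\dom(T_n)$, $n\in I$, are bounded and $(T_n-z)x_n$ converges, then $(x_n)_{n\in I}$ has a convergent subsequence.
\end{enumerate}
In this case $z\in\Delta(K)$ for every $K\in\cK$ with $z\in\rho(T^K)$.
\end{prop}

\begin{proof}
Both conditions are unchanged if $T$, $T_n$ are replaced by $T^K$, $T_n^K$, because $P_nKx_n$ has a convergent subsequence for bounded $(x_n)$. If $z\in\Delta(K)$, then (R1) is clear and (R2) follows from Lemma~\ref{lem.cons}~ii).

Conversely, assume (R1) and (R2). By (R1) there exists $K$ with $z\in\rho(T^K)$; let $K$ be any such operator. Suppose that $z\notin\Delta_b(K)$. Since the indices vanish, there are unit vectors $x_n$, along a subsequence, with $(T_n^K-z)x_n\to0$. By (R2) we may assume $x_n\to x$. Then $x\in E$, $\|x\|=1$ and $T_nx_n\to y:=zx-PKx$. Passing to the limit in $x_n=A_n(T_n-\lm_0)x_n$ gives $x=A(y-\lm_0x)$. Thus $x\in\dom(T)$ and $T^Kx=zx$, a contradiction.
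\end{proof}

The next lemma concerns a single operator. It applies equally to each $T_n$.

\begin{lemma}\label{lem.one}
Let $K,C\in\cK$ and $z\in\rho(T^K)$, and put $R:=R^K(z)$.
\begin{enumerate}[label=\rm\roman*)]
\item We have $z\in\rho(T^{K+C})$ if and only if $I+RC$ is invertible. For $C=u\otimes\phi$ this means $1+\phi(Ru)\neq0$.
\item The set of $K'\in\cK$ with $z\in\rho(T^{K'})$ is open and dense.
\item If $\phi(Ru)=-1$, there are $\phi'$ arbitrarily close to $\phi$ such that $z$ is a discrete eigenvalue of $T^{K+u\otimes\phi'}$. In particular, if $\|R\|>1/\eps$, then $z$ is a discrete eigenvalue of $T^{K+C'}$ for some $C'\in\cK$ with $\|C'\|<\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) On $\dom(T)$ we have $T^{K+C}-z=(T^K-z)(I+RC)$. Since $RC$ maps $E_0$ into $\dom(T)$, the operator $I+RC$ is bijective on $\dom(T)$ if and only if it is bijective on $E_0$.

ii) Openness is clear. For any $K'$, the operator $I+tR(K'-K)$ is invertible for all $t$ outside a discrete set. Let $t\to1$ and use i).

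iii) Since $0\neq Ru\in E$, also $R^2u\ne0$. Choose $\phi''$ near $\phi$ with $\phi''(R^2u)\neq0$, and put $\phi':=-\phi''/\phi''(Ru)$. The function $w\mapsto1+\phi'(R^K(w)u)$ has a simple zero at $z$. By i), $z$ is an isolated spectral point of $T^{K+u\otimes\phi'}$, and it lies outside the Weyl spectrum. For the last claim, the Hahn--Banach theorem gives $u,\phi$ with $\phi(Ru)=-1$ and $\|u\|\|\phi\|<\eps$.
\end{proof}

\begin{lemma}\label{lem.bilinear}
Let $R\in L(E_0)$. If $1+\phi(Ru)\ne0$ whenever $\|u-u_0\|<\eps$ and $\|\phi-\phi_0\|<\eps$, then
\[
\|R\|\le2\eps^{-2}\,|1+\phi_0(Ru_0)| .
\]
\end{lemma}

\begin{proof}
If an affine function $c+\ell(v)$ has no zero with $\|v\|<\eps$, then $\eps\|\ell\|\le|c|$. Put $a:=|1+\phi_0(Ru_0)|$. Varying $\phi$ gives $\eps\|Ru_0\|\le a$. For $\|\psi\|<\eps$, varying $u$ then gives
\[
\eps\|(\phi_0\pm\psi)\circ R\|\le|1+(\phi_0\pm\psi)(Ru_0)|\le2a .
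\]
Hence $\|\psi\circ R\|\le2a/\eps$ for all such $\psi$.
\end{proof}

\subsection{Proofs of main results}

\begin{proof}[Proof of Theorem~\ref{thm.local}]
i) This follows from Proposition~\ref{prop.regular} and Lemma~\ref{lem.cons}~ii).

ii) By Lemma~\ref{lem.cons}~ii), $\Pi_n\to\Pi$ strongly, and decreasing $\eps$ does not change $\Pi_n$ for large $n$. As $\Pi$ has finite rank, $\|(\Pi_n-\Pi)\Pi\|\to0$. So $\Pi_n$ is injective on $\ran(\Pi)$ for large $n$.

Let $\lm\notin\Sigma$. We may assume $\overline{B_\eps(\lm)}\subset\Delta(K')$ for some $K'$. With $\Gamma:=\partial B_\eps(\lm)$, the second resolvent identity and Cauchy's theorem give, for large $n$,
\[
\Pi_n=\frac1{2\pi\I}\int_\Gamma R_n^{K'}(z)(K-K')R_n^K(z)\,\rd z .
\]
Here $R_n^{K'}(z)(K-K')$ converges in norm, uniformly on $\Gamma$, to a continuous function with values in $\cK$. Hence there is a compact set $Y$ with
\begin{equation}\label{eq.Pi}
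\sup_{x\in\B}\dist(\Pi_nx,Y)\to0 .
\end{equation}
Strong convergence is uniform on $Y$, so $\|(\Pi_n-\Pi)\Pi_n\|\to0$. Thus $\Pi$ is injective on $\ran(\Pi_n)$ for large $n$, and the ranks are equal.

Conversely, let the ranks be equal for large $n$. Then (R1) holds at $\lm$. Moreover, $\Pi_n$ maps $\ran(\Pi)$ onto $\ran(\Pi_n)$. So every bounded sequence $y_n\in\ran(\Pi_n)$ differs from a bounded sequence in $\ran(\Pi)$ by a null sequence, and it has a convergent subsequence. For $x_n\in\dom(T_n)$ we have
\[
x_n=\Pi_nx_n+\frac1{2\pi\I}\int_\Gamma\frac{R_n^K(z)}{z-\lm}\,(T_n^K-\lm)x_n\,\rd z .
\]
This yields (R2), and so $\lm\notin\Sigma$.

iii) Let $X:=\Sigma\cup\sigma(T^K)$ and $\eps>0$. Since $X$ is locally compact and $\{\lm\}$ is a component, $\lm$ lies in a compact, relatively open subset $X_0\subset X\cap B_\eps(\lm)$. Choose a cycle in $B_\eps(\lm)\setminus X\subset\Delta(K)$ that surrounds $X_0$ once and surrounds no other point of $X$. The corresponding Riesz projection of $T^K$ is non-zero, and it is the strong limit of those of $T_n^K$. Hence $\sigma(T_n^K)$ meets $B_\eps(\lm)$ for large $n$.
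\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.generic}]
Let $D$ run through a countable base of open discs in $\C$, and let $N\in\N$. Recall that boundaries of open sets and of closed sets are nowhere dense.

i) Put
\[
X_{D,N}:=\{K\in\cK:\ D\subset\rho(T_n^K)\text{ for all }n\ge N\}.
\]
A generic $K$ lies on the boundary of none of the sets $\overline{X_{D,N}}$. Fix such a $K$ and let $z\notin\ssup(K)$. Then $K\in X_{D,N}$ for some $D\ni z$ and some $N$, so $X_{D,N}$ is dense in an open ball of some radius $\eps$ about $K$. For $K'$ in this ball and $n\ge N$, the operator $T_n^{K'}$ has no discrete eigenvalue in $D$, since such an eigenvalue would persist near $K'$. Lemma~\ref{lem.one}~iii) now gives $\|R_n^K(z)\|\le1/\eps$ for $n\geq N$. Thus $z\in\Delta_b(K)$. The remaining assertions follow from Lemma~\ref{lem.cons} and Theorem~\ref{thm.local}~i).

ii) Let $O_D$ be the open set of all $K$ for which $T^K$ has a discrete eigenvalue in $D\setminus\Sigma$. A generic $K$ lies in no $\partial O_D$. Fix such a $K$, a point $\lm\in\sigma(T^K)\setminus\inte\Sigma$ and a disc $D\ni\lm$.

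Given $\eps>0$, choose $w\in D\setminus\Sigma$ with $|w-\lm|<\eps$. We claim that some $K'$ satisfies
\[
\|K'-K\|<\eps,\qquad w\in\rho(T^{K'}),\qquad\|R^{K'}(w)\|>1/\eps .
\]
If $w\in\rho(T^K)$, take $K'=K$. Otherwise, since $w\notin\sw(T)$, Lemma~\ref{lem.one}~ii) gives $K'$ with the first two properties. Then $I+R^{K'}(w)(K-K')$ is not invertible, which implies the third.

By Lemma~\ref{lem.one}~iii), $O_D$ contains a point within distance $2\eps$ of $K$. Hence $K\in\overline{O_D}$, and so $K\in O_D$. By Theorem~\ref{thm.local}~ii), $D$ meets $\sinf(K)$. As $D\ni\lm$ was arbitrary, $\lm\in\sinf(K)$.

iii) Let $\overline D\subset\rho(T)$, and let $D$ contain a point $z_0\in\Sigma$; then $z_0\notin\Delta_b(0)$. It suffices to show that the pairs $(u,\phi)$ with $u\otimes\phi\in X_{D,N}$ form a nowhere dense set. Suppose not. Then this set contains a pair $(u_0,\phi_0)$ and is dense in a neighbourhood
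\[
\mathcal U:=\{(u,\phi):\ \|u-u_0\|<\eps,\ \|\phi-\phi_0\|<\eps\}.
\]
As in i), it follows that
\begin{equation}\label{eq.noev}
T_n^{u\otimes\phi}\text{ has no discrete eigenvalue in }D\qquad((u,\phi)\in\mathcal U,\ n\ge N).
\end{equation}
For $z\in\overline D$ define
\[
x_n(z):=A_n(T-\lm_0)R(z)u_0,\qquad v_n(z):=P_nu_0-(T_n-z)x_n(z).
\]
The vectors $(T-\lm_0)R(z)u_0$, $z\in\overline D$, form a compact set. So the $x_n(z)$ are uniformly bounded and, as in Lemma~\ref{lem.cons}~i), $v_n(z)\to0$ uniformly.

Let $n\ge N$ and $z\in D\cap\rho(T_n)$. By \eqref{eq.noev} and Lemma~\ref{lem.one}~iii), $1+\phi(R_n(z)u)\neq0$ on $\mathcal U$. Since $R_n(z)u_0=x_n(z)+R_n(z)v_n(z)$, Lemma~\ref{lem.bilinear} gives
\[
\|R_n(z)\|\le2\eps^{-2}\big(1+\|\phi_0\|\,\|x_n(z)\|+\|\phi_0\|\,\|v_n(z)\|\,\|R_n(z)\|\big).
\]
For large $n$ the last term can be absorbed, so $\|R_n(z)\|\le C$ with $C$ independent of $n$ and $z$. Hence $D\cap\rho(T_n)$ is open and closed in $D$. Thus, for large $n$, either $D\subset\rho(T_n)$ with this bound, or $D\subset\sigma(T_n)$. As $z_0\notin\Delta_b(0)$, the second alternative holds for infinitely many $n$. Fix such an $n\ge N$ with $\|v_n(z_0)\|<\eps$.

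Define the functionals $\psi_z:=\phi_0\circ R_n^{u_0\otimes\phi_0}(z)$, $z\in D$. Since $z\in\sigma(T_n)$, Lemma~\ref{lem.one}~i) gives $\psi_z(u_0)=1$. Therefore
\begin{equation}\label{eq.psi}
\psi_z((T_n-z)x)=\phi_0(x)-\phi_0(x)\psi_z(u_0)=0,\qquad x\in\dom(T_n),
\end{equation}
and in particular $\psi_{z_0}(v_n(z_0))=1$. If $\psi_z$ did not depend on $z$, then by \eqref{eq.psi} it would vanish on $\dom(T_n)$ and on $\ran(T_n)$. It would then vanish on $\ran(T_n-\lm_0)=E_n$, although $\psi_z(P_nu_0)=1$. So $\psi_{z_1}\neq\psi_{z_0}$ for some $z_1\in D$. These two functionals are linearly independent, because both equal $1$ at $u_0$.

Adding a small element of $\ker\psi_{z_0}$ to $-v_n(z_0)$, we find $v$ with
\[
\|v\|<\eps,\qquad\psi_{z_0}(v)=-1,\qquad\psi_{z_1}(v)\ne-1 .
\]
The holomorphic function $z\mapsto1+\psi_z(v)$ has an isolated zero at $z_0$. By Lemma~\ref{lem.one}~i), $z_0$ is a discrete eigenvalue of $T_n^{(u_0+v)\otimes\phi_0}$. This contradicts \eqref{eq.noev}.

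iv) Now let $O_D$ be the open set of pairs for which $T^{u\otimes\phi}$ has a discrete eigenvalue in $D\cap\rho(T)$. Fix a pair $(u,\phi)$ that lies in no $\partial O_D$, and put $K:=u\otimes\phi$. Let $\lm\in\sigma(T^K)\cap\overline{\rho(T)}$ and $D\ni\lm$. It suffices to show that $D$ meets $\sinf(K)$. If $(u,\phi)\in O_D$, this follows from Theorem~\ref{thm.local}~ii).

Otherwise a neighbourhood of $(u,\phi)$ is disjoint from $O_D$. By Lemmas~\ref{lem.one}~iii) and \ref{lem.bilinear}, the function $g(w):=1+\phi(R(w)u)$ has no zero in $D\cap\rho(T)$ and satisfies $\|R(w)\|\le C|g(w)|$ there. Hence $D\cap\sigma(T^K)\subset\sigma(T)$ and
\[
|1/g(w)|\le C\dist(w,\sigma(T)),\qquad w\in D\cap\rho(T).
\]
Extended by $0$ on $\sigma(T)$, the function $1/g$ is continuous in $D$ and holomorphic outside its zero set. By Rad\'o's theorem \cite[Theorem~12.14]{Ru}, such a function is holomorphic in $D$. It is not identically zero, because $D$ meets $\rho(T)$. So $\sigma(T)\cap D$ is discrete, and $\lm$ is isolated in $\Sigma\cup\sigma(T^K)$. Theorem~\ref{thm.local}~iii) gives $\lm\in\sinf(K)$.
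\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Since $\sw(T)\subset\sigma(T^K)$, Theorem~\ref{thm.local}~i) gives (a)$\Rightarrow$(b). Baire's theorem gives (b)$\Rightarrow$(c). If $z\in\Sigma\setminus\sw(T)$, then $z\in\rho(T^K)$ for generic $K$ by Lemma~\ref{lem.one}~ii). By Theorem~\ref{thm.generic}~i), $z$ is then spurious for generic $K$. This proves (c)$\Rightarrow$(a).

Let $\sigma(T)$ have empty interior. Then $\sigma(T)=\sapp(T)$, so $\Delta_b(0)\subset\rho(T)$ by Lemma~\ref{lem.cons}~i). Moreover, $\sigma(T)\setminus\sw(T)$ is the set of discrete eigenvalues. Thus (a)$\Leftrightarrow$(d) follows from Theorem~\ref{thm.local}~i), ii).

If (a) holds, then for every $K$ there is no pollution and, by Theorem~\ref{thm.local}~ii), multiplicities are preserved. Since $\inte\Sigma=\emptyset$ and $\overline{\rho(T)}=\C$, Theorem~\ref{thm.generic}~ii), iv) yield (e) and (f). Clearly (e)$\Rightarrow$(c) and (f)$\Rightarrow$(g).

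Assume (g). Each fixed $z\in\rho(T)$ lies in $\rho(T^K)$ for generic $K$ of rank one, by Lemma~\ref{lem.one}~i). So Theorem~\ref{thm.generic}~iii) shows that $\Sigma\cap\rho(T)=\emptyset$. Let $\lm$ be a discrete eigenvalue of $T$, and choose a punctured disc about $\lm$ in $\rho(T)$. Take $K=u\otimes\phi$ as in (g) such that $\rho(T^K)$ meets this disc. Then a smaller punctured disc lies in $\rho(T^K)\setminus\Sigma=\Delta(K)$. For large $n$ the Riesz projections have equal rank: by preservation of multiplicities if $\lm\in\sigma(T^K)$, and by absence of pollution otherwise. Theorem~\ref{thm.local}~ii) gives $\lm\notin\Sigma$, and (a) follows.

Finally, let $\sigma(T)$ be totally disconnected. Since $\lm_0\in\rho(T^K)$ for all small $K$, we have (h)$\Rightarrow$(c). Assume (a) and let $\rho(T^K)\ne\emptyset$. A closed totally disconnected set does not separate the plane, so $\C\setminus\sw(T)$ is connected. Hence $\sigma(T^K)\setminus\sw(T)$ consists of isolated points, and $\sigma(T^K)=\Sigma\cup\sigma(T^K)$ is totally disconnected. Now (h) follows from Theorem~\ref{thm.local}.
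\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.radius}]
Let $z=\lm_0+\zeta$ with $|\zeta|r_{\rm e}<1$. Choose $k$, $\eps$ and a finite set $F$ with $|\zeta|^k\eps<1$ and $A_n^k\B\subset F+\eps\B$ for large $n$. By strong convergence, also $A^k\B\subset F+\eps\B$. By Nussbaum's theorem \cite{Nu}, such an inclusion bounds the essential spectral radius by $\eps^{1/k}$. So $I-\zeta A$ and $I-\zeta A_n$ are Fredholm of index $0$, which gives (R1).

Let $(x_n)$ be as in (R2). Then $(I-\zeta A_n)x_n=A_n(T_n-z)x_n$ converges, and hence so does $x_n-\zeta^kA_n^kx_n$. Suppose that $\{x_n\}$ is covered by finitely many balls with radius $\beta$ and centres $y_j$. For large $n$,
\[
A_n^kx_n\in\bigcup_j\big(A_n^ky_j+\beta F+\beta\eps\B\big),
\]
and the sequences $(A_n^ky_j)_n$ converge. Hence $\{x_n\}$ is covered by finitely many balls of any radius larger than $|\zeta|^k\eps\beta$. Iterating, we see that $\{x_n\}$ is totally bounded. So (R2) holds and $z\notin\Sigma$.

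Conversely, in the disc about $\lm_0$ with radius $\dist(\lm_0,\Sigma)$, the spectrum of $T$ consists of discrete eigenvalues. Let $t<\dist(\lm_0,\Sigma)$ be such that $\Gamma:=\partial B_t(\lm_0)\subset\rho(T)$; then $\Gamma\subset\Delta(0)$. For large $n$, the Riesz projection $\Pi_n$ for $\Gamma$ is a finite sum of projections satisfying \eqref{eq.Pi}. Therefore $\chi((A_n^k\Pi_n)_n)=0$ for every $k$. The identity $R_n(z)=A_n+(z-\lm_0)A_nR_n(z)$ gives, by induction on $k$,
\[
A_n^k(I-\Pi_n)=\frac1{2\pi\I}\int_\Gamma(z-\lm_0)^{-k}R_n(z)\,\rd z .
\]
Hence $\chi((A_n^k)_n)\le Ct^{1-k}$ with $C$ independent of $k$, and $r_{\rm e}\le1/t$. Now let $t$ tend to $\dist(\lm_0,\Sigma)$.
\end{proof}

\section{Spectral inclusion without perturbation}\label{sec.loglog}

If $\sigma(T)$ contains a continuum, spectral inclusion may fail for exceptional $K$ even if (a) holds (Example~\ref{ex.matsaev}). The next result excludes this failure under a quantitative condition on the finite rank corrections that make $T_n-z$ stable near the real axis.

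\begin{theorem}\label{thm.loglog}
Let $U$ be an open disc with real centre such that $\Delta_b(0)$ meets both components of $U\setminus\R$. Let $M:(0,\infty)\to[1,\infty)$ be non-increasing with
\[
\int_0^1\log M(y)\,\rd y<\infty .
\]
Suppose that for all $y>0$ and $n\in\N$ there is $F\in L(E_n)$ with $\rank F\le M(y)$ and $\|F\|\le e^{M(y)}$ such that $U_y:=\{z\in U:|\im z|>y\}\subset\rho(T_n+F)$ and
\[
\|(T_n+F-z)^{-1}\|\le e^{M(y)},\qquad z\in U_y .
\]
Then $U\cap\sapp(T)\subset\sinf(0)$ and $U\cap\ssup(0)=U\setminus\Delta_b(0)$.
\end{theorem}

\begin{corollary}\label{cor.matsaev}
Let $E_0$ be a Hilbert space. If
\begin{equation}\label{eq.matsaev}
\sum_{k=1}^\infty\frac1k\,\sup_{n}s_k(\im A_n)<\infty,
\end{equation}
then $(T_n)$ is spectrally inclusive. If also $\Sigma=\sw(T)$, then it is spectrally exact and preserves multiplicities.
\end{corollary}

We use Levinson's theorem \cite{Le,Do} in the following form. Let $L:(0,a)\to[e,\infty)$ be non-increasing with $\int_0^a\log\log L(t)\,\rd t<\infty$. Then the functions $f$ that are holomorphic in the square $|x|,|t|<a$ and satisfy $|f(x+\I t)|\le L(|t|)$ for $t\ne0$ are uniformly bounded on compact subsets.

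\begin{proof}[Proof of Theorem~\ref{thm.loglog}]
Let $I\subset\N$ be infinite and let $B_{4a}(\lm)\subset U\cap\rho(T_n)$ for $n\in I$. We show that $\|(T_n-\lm)^{-1}\|$ is bounded along a subsequence of $I$. By Lemma~\ref{lem.cons}, this implies both claims.

\emph{Step 1.} If $B$ has rank at most $m$, then $|\det(I+B)|\le(1+\|B\|)^m$. If $I+B$ is invertible, apply this to
\[
\det(I+B+x\otimes\phi)=\det(I+B)\big(1+\phi((I+B)^{-1}x)\big)
\]
for $x,\phi$ of norm $1$ with $\phi((I+B)^{-1}x)\geq0$. We obtain
\[
|\det(I+B)|\,\|(I+B)^{-1}\|\le(2+\|B\|)^{m+1}.
\]
For given $y$, write $M=M(y)$ and $d_n(z):=\det(I-F(T_n+F-z)^{-1})$. This function is holomorphic in $U_y$, satisfies $|d_n|\le e^{3M^2}$, and vanishes exactly on $\sigma(T_n)\cap U_y$. Elsewhere $1/d_n(z)=\det(I+F(T_n-z)^{-1})$. Therefore
\begin{equation}\label{eq.det}
\|(T_n-z)^{-1}\|\le\frac{e^{7M^2}}{|d_n(z)|},\qquad
\frac1{|d_n(z)|}\le\big(1+e^M\|(T_n-z)^{-1}\|\big)^M .
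\end{equation}

\emph{Step 2.} Fix $y<a$ so small that both components of $U_y$ meet $\Delta_b(0)$, and that $\lm\in U_y$ if $\lm\notin\R$. By Montel's theorem, after shrinking $I$, we have $d_n\to d$ locally uniformly in $U_y$. By \eqref{eq.det}, $d$ does not vanish identically on either component. By Hurwitz's theorem, $d$ has no zero in $U_y\cap B_{4a}(\lm)$. So the resolvents are bounded along $I$ at each point of this set. This finishes the proof for $\lm\notin\R$. For real $\lm$ we may assume $\lm=0$, and we have shown that
\[
\sup_{n\in I}\|(T_n\pm2\I a)^{-1}\|<\infty .
\]

\emph{Step 3.} Let $z=x+\I t$ with $|x|<a$ and $0<t<a$, and now take $y:=t/2$. Below, constants do not depend on $n\in I$ or $z$. The function $h:=3M(y)^2-\log|d_n|$ is non-negative and harmonic in $\{w\in B_{4a}(0):\im w>y\}$. By \eqref{eq.det}, $h(2\I a)\le CM(y)^2$. Put $c:=x+\I(a+y)$. Harnack's inequality in the fixed domain $\{w\in B_{4a}(0):\im w>a/2\}$ gives $h(c)\le C'h(2\I a)$. Since $|z-c|=a-y$, Harnack's inequality in $B_a(c)$ gives $h(z)\le(2a/y)\,h(c)$. The case $t<0$ is symmetric. With \eqref{eq.det} we arrive at
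\[
\log\|(T_n-x-\I t)^{-1}\|\le C''\,\frac{M(|t|/2)^2}{|t|},\qquad|x|<a,\quad0<|t|<a .
\]
The logarithm of the right-hand side is integrable in $t$. Levinson's theorem, applied to the functions $\phi((T_n-z)^{-1}f)$ with $\|\phi\|=\|f\|=1$, bounds $\|T_n^{-1}\|$ for $n\in I$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.matsaev}]
We apply Theorem~\ref{thm.loglog} to the bounded operators $A_n$, $A$ in $E_0$, which converge in gsr-sense. Let $U$ be a disc about $0$ with radius larger than $\sup_n\|A_n\|$. Put $s_k:=\sup_ns_k(\im A_n)$ and $N(y):=\#\{k:s_k>y/2\}$. Let $F$ be $-\I$ times the part of $\im A_n$ belonging to its eigenvalues of modulus larger than $y/2$. Then $\rank F\le N(y)$, $\|F\|\le s_1$ and $\|\im(A_n+F)\|\le y/2$. Hence $\|(A_n+F-z)^{-1}\|\le2/y$ for $|\im z|>y$. Since
\[
\int_0^\infty\log^+N(y)\,\rd y=2\sum_{k\ge2}s_k\log\frac k{k-1}<\infty,
\]
the function $M(y):=1+N(y)+s_1+2/y$ is admissible.

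Singular values are lower semicontinuous under weak operator convergence, so $\im A$ is compact. Thus $\sigma(A)$ has empty interior and equals $\sapp(A)$. Consequently every point of $\sigma(A)$ is a limit of points of $\sigma(A_n)$. The map $z\mapsto(z-\lm_0)^{-1}$ transfers this to $T$ and $T_n$. The last claim follows from Theorem~\ref{thm.local}.
\end{proof}

\begin{rem}
In the setting of \cite{CM}, gsr-convergence holds and the operators $A_n$ differ from selfadjoint ones by a sequence that is bounded in a Schatten class \cite[Section~3]{CM}. So \eqref{eq.matsaev} holds, and we recover the main theorem of \cite{CM}. The unique continuation property assumed there for discrete eigenvalues is not needed.
\end{rem}

\section{Examples and applications to Galerkin method and domain truncation}\label{sec.appl}

\subsection{Optimality of the assumptions}

\begin{example}\label{ex.weaker}
Let $T$ have compact resolvent in a Hilbert space $E$, with $\lm_0=0$.

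i) Let $E_0:=E\oplus L^2(\R)$ and $E_n:=E\oplus L^2(n,n+1)$. Let $T_n:=T\oplus\frac{\rd}{\rd x}$ with the boundary condition $f(n)=0$. The second summand of $A_n$ is a translate of the Volterra operator, so $0<\chi((A_n^k)_n)\le1/k!$ for all $k$. Thus $r_{\rm e}=0$, although no power of the resolvents is discretely compact.

ii) Let $E_0:=E\oplus l^2(\N)$, and let $J_n$ be the nilpotent Jordan block on the span of $e_{n+1},\dots,e_{2n}$. Put $T_n:=T\oplus(n^{-1}+J_n)^{-1}$. Then $\sigma(T_n)=\sigma(T)\cup\{n\}$, so $(T_n)$ is spectrally exact and preserves multiplicities. However, $(I-z(n^{-1}+J_n))^{-1}$ is unbounded in $n$ for $|z|\ge1$. By Theorem~\ref{thm.generic}~iii), $\ssup(K)\supset\{z:|z|\ge1\}$ for generic $K$ of rank one. So the perturbations in Theorem~\ref{thm.main} cannot be omitted.
\end{example}

\begin{example}\label{ex.shift}
Let $T$ be the right shift in $l^2(\N)$, and let $T_n$ be the cyclic shift on the span of $e_1,\dots,e_n$. Then $\Sigma=\sw(T)$ is the closed unit disc. For $\|K\|<1/2$ we have $0\in\sigma(T^K)$, but $\sigma(T_n^K)\cap B_{1/2}(0)=\emptyset$ since $T_n$ is unitary. Thus (a) does not imply (e) or (f) if the spectrum has interior points. The constant sequence $T_n=T$ has the same set $\Sigma$ and is spectrally exact for all $K$.
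\end{example}

\begin{example}\label{ex.matsaev}
Let $s_k\searrow0$ with $\sum_ks_k/k=\infty$. We adapt the classical lower bound for triangular truncation, cf.\ \cite{GK}. Given $m$ and numbers $h_k\ge0$, $1\le k\le m/4$, define $m\times m$ matrices by
\[
B_{pq}:=\frac1m\sum_kh_k\,e^{2\pi\I k(p-q)/m},\qquad H_{pq}:=\I\operatorname{sgn}(q-p)\,B_{pq}.
\]
Then $B\geq0$, its non-zero eigenvalues are among the $h_k$, and $H$ is Hermitian. The matrix $H+\I B$ is upper triangular with purely imaginary diagonal. Using $\sum_{l=1}^{m-1}(m-l)\sin(2\pi kl/m)=\frac m2\cot(\pi k/m)$, we get
\[
\|H\|\ge\frac1m\sum_{p,q}H_{pq}=\frac1m\sum_kh_k\cot\frac{\pi k}m\ge\frac14\sum_k\frac{h_k}k .
\]
For $j\in\N$ take $h_k:=c_js_{2^j(2k-1)}$. Since $\sum_ks_{2^j(2k-1)}/k=\infty$, we can choose $m$ and $c_j\in(0,1]$ so that the resulting matrices $B_j$, $H_j$ satisfy $\|H_j\|=1$. Put
\[
T:=\bigoplus_{j}H_j,\qquad T_n:=\bigoplus_{j\le n}H_j,\qquad K:=\I\bigoplus_jB_j .
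\]
The indices $2^j(2k-1)$ are distinct, so $s_k(K)\le s_k$. The sequence $(T_n)$ satisfies (d), since $T_n$ is a direct summand of the selfadjoint operator $T$. One of the points $\pm1$ lies in $\sw(T)\subset\sigma(T^K)$, whereas $\sigma(T_n^K)\subset\I\R$.

So ``generic'' cannot be replaced by ``every'' in (e). Moreover, for large real $\lm_0$ the singular values of $\im R_n^K(\lm_0)$ are at most $s_k$. Hence \eqref{eq.matsaev} cannot be replaced by any weaker bound on the singular values, even for dissipative operators.
\end{example}

\subsection{Galerkin approximation of Laurent operators}

Let $a$ be continuous on the unit circle $\mathbb T$, and let $T$ be the Laurent operator with symbol $a$ in $l^2(\Z)$. Let $T_n$ be its compression to the coordinates $-n,\dots,n$. Denote by $G$ the set of $z\notin a(\mathbb T)$ about which $a$ has non-zero winding number.

\begin{theorem}
For generic $K$ of rank one, $G\subset\ssup(K)$. If $G=\emptyset$ and $a(\mathbb T)$ has empty interior, then $(T_n^K)$ is spectrally exact and preserves multiplicities for generic $K$ of rank one.
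\end{theorem}

\begin{proof}
We have $\sigma(T)=\sw(T)=a(\mathbb T)$, and $T_n$ is a Toeplitz matrix. The Toeplitz operator with symbol $a-z$ is invertible exactly for $z\notin a(\mathbb T)\cup G$, and then its finite sections are stable \cite[Theorems~1.17,~2.11]{BS}. Otherwise no subsequence of them is stable, since they converge strongly together with their adjoints. Hence $\Sigma=a(\mathbb T)\cup G$. Now apply Theorems~\ref{thm.generic}~iii) and \ref{thm.main}.
\end{proof}

\subsection{Domain truncation of Schr\"odinger operators}

Let $\Omega_n\subset\Omega\subset\R^d$ be open sets such that each compact subset of $\Omega$ lies in $\Omega_n$ for large $n$. Let $0\le V\in L^1_{\rm loc}(\Omega)$. Let $H$ and $H_n$ be the Dirichlet realizations of $-\Delta+V$, defined by closing the forms on $C_c^\infty(\Omega)$ and $C_c^\infty(\Omega_n)$. For complex $W\in L^\infty(\Omega)$ put $T:=H+W$ and $T_n:=H_n+W$. No sign condition is imposed on $\im W$.

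\begin{theorem}
Suppose that $|\im W(x)|\le w(|x|)$ with a non-increasing function $w$ such that $\int_1^\infty w(r)\,r^{-1}\,\rd r<\infty$. Then $(T_n)$ is spectrally inclusive. If, in addition, $\Omega=\R^d$, $V=0$ and $W(x)\to0$ as $|x|\to\infty$, then $(T_n)$ is spectrally exact and preserves multiplicities.
\end{theorem}

\begin{proof}
We extend functions by zero and take $\lm_0:=-1-\|W\|_\infty$. The form of $T-\lm_0$ is coercive, and every element of its core $C_c^\infty(\Omega)$ lies in the form domain of $T_n$ for large $n$. So C\'ea's lemma gives gsr-convergence. Moreover, $A_n:L^2\to W^{1,2}(\R^d)$ has norm at most $1$, and $\im A_n=-A_n^*(\im W)A_n$.

Divide $(-\sqrt m,\sqrt m)^d$ into $m^d$ equal cubes. Let $Q$ be the orthogonal projection onto the span of their characteristic functions. By Poincar\'e's inequality,
\[
\|(\im W)(f-Qf)\|_{L^2}\le\big(w(\sqrt m)+Cm^{-1/2}\big)\|f\|_{W^{1,2}} .
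\]
Hence $s_{m^d+1}(\im A_n)\le w(\sqrt m)+Cm^{-1/2}$ for all $m$ and $n$. This implies \eqref{eq.matsaev}, and Corollary~\ref{cor.matsaev} gives the first claim.

Under the additional assumptions, $W:W^{1,2}(\R^d)\to L^2(\R^d)$ is compact and $\sw(T)=[0,\infty)$. Let $z\notin[0,\infty)$. The operators $(H_n-z)^{-1}P_n$ converge strongly and are uniformly bounded from $L^2$ to $W^{1,2}$. So (R1) holds. If $(x_n)$ is as in (R2), then
\[
x_n=(H_n-z)^{-1}\big((T_n-z)x_n-Wx_n\big)
\]
is bounded in $W^{1,2}$. Therefore $(Wx_n)$, and with it $(x_n)$, has a convergent subsequence. Thus $\Sigma=\sw(T)$, and Corollary~\ref{cor.matsaev} gives the second claim.
\end{proof}

\end{document}
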